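\documentclass[a4paper,10pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage{geometry}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\models}{\vDash}
\newcommand{\monster}{\mathfrak U}
\newcommand{\invtilde}{\operatorname{\widetilde{Inv}}(\monster)}
\newcommand{\doms}{\mathrel{\ge_\mathrm{D}}}
\newcommand{\domeq}{\mathrel{\sim_\mathrm{D}}}
\newcommand{\Col}{\mathrm{C}}
\newcommand{\base}{\mathcal B}
\newcommand{\fork}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\anc}{anc}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{pr}[defin]{Proposition}
\newtheorem{co}[defin]{Corollary}
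\newtheorem{lemma}[defin]{Lemma}
\newtheorem{fact}[defin]{Fact}
\newtheorem{ass}[defin]{Assumption}
\newtheorem{notation}[defin]{Notation}
\newtheorem{question}[defin]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{plain}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}

\title{The domination monoid of an NIP theory need not be commutative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct an NIP theory whose domination monoid is well-defined and not commutative. Two $\emptyset$-definable $1$-types generate in it a free monoid, ordered by the subword relation. More generally, we attach to every theory $T$ a theory $T^\sharp$, stable or NIP whenever $T$ is, in which domination remembers the Morley product of $T$ up to permutation of variables. The free monoid also occurs in an NIP algebraically closed valued field with enriched residue field.
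\end{abstract}
\maketitle

The \emph{domination monoid} $\invtilde$ goes back to Haskell, Hrushovski and Macpherson~\cite{hhm}, who worked with a finer variant of it and stated that this variant is commutative in every theory. Mennuni~\cite{prod} showed that $\invtilde$ is not commutative in the Random Graph, and recorded an example of Hrushovski, in a dense linear order with a dense-codense predicate, in which the finer variant is not commutative. Commutativity of $\invtilde$ itself in NIP theories was left open. It holds in stable theories~\cite{prod}, in real closed fields and real closed valued fields~\cite{omin}, in dense meet-trees~\cite{trees}, in linear o-minimal expansions of ordered groups~\cite{aem}, and in regular ordered abelian groups and $p$-adically closed fields~\cite{hm}. We show that in general it fails, in a strong form.

\begin{alphthm}[Theorem~\ref{thm:free}]\label{athm:free}
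There is an NIP theory, in a finite language, in which $\invtilde$ is well-defined and contains the free monoid on two generators, ordered by the subword relation. The generators are the classes of two $\emptyset$-definable $1$-types $s_0$, $s_1$. In particular, neither of $s_0\otimes s_1$ and $s_1\otimes s_0$ dominates the other, and $\invtilde$ satisfies no nontrivial monoid identity.
\end{alphthm}

Let us explain why commutativity was to be expected (definitions are in Section~\ref{sec:prelim}). The Morley product $\otimes$ of invariant types is not commutative in any unstable theory. But $p$ \emph{dominates} $q$ as soon as $q$ follows from $p$ and a small set of formulas, and this is usually flexible enough to hide the order of the factors. In a dense linear order, for instance, anything above a realisation of the type at $+\infty$ is again a realisation. So a factor which was realised too early can be replaced by a later copy. Generically stable types cannot be moved in this way, but they commute with everything to begin with.

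We attach to each element $c$ of the order a piece of stable information which can neither be obtained from a small type nor be transported to another element $c'$. This pins realisations in place. The construction works over any theory, and Theorem~\ref{athm:free} is deduced from the following general statement. Call $q$ a \emph{subtype} of $p$ iff it is obtained from $p$ by dropping and permuting variables.

\begin{alphthm}[Theorem~\ref{thm:embed}]\label{athm:embed}
Let $T$ be a complete theory and $\Col$ one of its sorts. There is a complete theory $T^\sharp$, in which $T$ is fully embedded, and which is stable or NIP whenever $T$ is, with the following property. To each invariant type $p$ of $T$ in a power of $\Col$ corresponds an invariant type $p^\sharp$ of $T^\sharp$, in such a way that $(p\otimes q)^\sharp=p^\sharp\otimes q^\sharp$ and
\[
p^\sharp\doms q^\sharp\iff q\text{ is a subtype of }p.
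\]
\end{alphthm}

It follows that every unstable NIP theory is fully embedded in an NIP theory where products of two invariant types behave as in Theorem~\ref{athm:free} (Corollary~\ref{co:unstable}). In the stable case we obtain a single type which dominates unboundedly many pairwise incomparable ones (Corollary~\ref{co:stable}). Finally, the Ax--Kochen--Ershov principles of Hils and Mennuni~\cite{hm} allow arbitrary extra structure on the residue field, and the phenomenon already occurs within their scope.

\begin{alphthm}[Corollary~\ref{co:vf}]\label{athm:vf}
There is an NIP expansion of an algebraically closed valued field of equicharacteristic $0$, by relations on the residue field only, with invariant types $s_0$, $s_1$ such that domination between their products is the subword relation.
\end{alphthm}

The models of $T^\sharp$ are free point-line geometries, with two parallel classes of lines for each element of $\Col$. We study them as reducts of directed graphs. Obtaining a structure as the reduct of a simpler directed graph is an idea of Evans~\cite{evans}. Our orientations are close to the hyper-free orderings used by Hyttinen and Paolini~\cite{hp} for free projective planes, and by Paolini and Quadrellaro~\cite{pq} for other open geometries, including $k$-nets. We use no results from these papers. Our main tool is a comparison between different orientations of the same geometry, which turns out to control domination exactly.

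After the preliminaries of Section~\ref{sec:prelim}, we build $T^\sharp$ and study its orientations in Section~\ref{sec:nets}. Theorem~\ref{athm:embed} is proven in Section~\ref{sec:roots}. In Section~\ref{sec:order} we check that $\invtilde$ is well-defined in our main example and deduce Theorem~\ref{athm:free}. Section~\ref{sec:cons} contains the remaining applications, including Theorem~\ref{athm:vf}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and conventions}
Theories may be multi-sorted. A \emph{monster model} $\monster$ is $\kappa$-saturated and $\kappa$-strongly homogeneous for a large $\kappa$, and \emph{small} means of size less than $\kappa$. Types have finitely many variables, and types over $\monster$ are realised in a larger monster model. We use special models to obtain monster models whose reducts are again monster models~\cite[Section~10.4]{hodges}. For NIP see~\cite{simon}, and for forking in stable theories see~\cite{pillay}.

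A type over $\monster$ is \emph{invariant} iff it is fixed by all automorphisms fixing some small set. It then has a canonical extension $p\mid B$ to each $B\supseteq\monster$. A pair $(a,b)$ realises $p\otimes q$ iff $b\models q$ and $a\models p\mid\monster b$. Given invariant types $p_0,p_1$ and a word $w=i_0\ldots i_{n-1}$ in the letters $0,1$, we write $p_w$ for $p_{i_0}\otimes\ldots\otimes p_{i_{n-1}}$. A \emph{subword} of $w$ is a word obtained by deleting letters, not necessarily adjacent ones.

\subsection{Domination}
We write $p(x)\doms q(y)$ iff there are a small $A$ and a type $r(x,y)$ over $A$, extending the restrictions of $p$ and $q$ to $A$, such that $p\cup r\vdash q$. Such an $r$ is a \emph{witness}. The poset $\invtilde$ is the quotient of the set of invariant types by mutual domination.

\begin{fact}[{\cite[Lemmas~1.13 and~1.14]{prod}}]\label{fact:basic}
Let $p,q,s$ be invariant types and let $r$ witness $p\doms q$. Then $(p\mid B)\cup r\vdash q\mid B$ for all $B\supseteq\monster$. Moreover, $p\otimes s\doms q\otimes s$.
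\end{fact}

We say that $\invtilde$ is \emph{well-defined} iff $q_0\doms q_1$ always implies $p\otimes q_0\doms p\otimes q_1$. In this case $\otimes$ makes $\invtilde$ a partially ordered monoid. There are theories where this fails~\cite{prod}.

A family of sorts, carrying a given structure, is \emph{fully embedded} iff the subsets of its products which are definable with parameters in $\monster$ are exactly those definable with parameters in that structure.

\begin{fact}[{see~\cite[Fact~1.1]{hm}}]\label{fact:emb}
An invariant type of a fully embedded structure entails a unique invariant type of $\monster$. This correspondence preserves $\otimes$, and preserves and reflects $\doms$.
\end{fact}

\section{Nets}\label{sec:nets}
Fix a complete $L$-theory $T$ and a sort $\Col$, whose elements we call \emph{colours}.

\subsection{Oriented nets}
\begin{defin}
A \emph{net} over an $L$-structure is an expansion of it by a sort of \emph{points}, two sorts $\Lambda_0,\Lambda_1$ of \emph{lines}, maps $\Lambda_i\to\Col$ giving the colour of a line, and incidence relations between points and lines, satisfying the following. Say that a line in $\Lambda_i$ of colour $c$ has \emph{direction} $(c,i)$.
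\begin{enumerate}
\item Every point lies on exactly one line of each direction.
\item For every colour $c$, any two lines of directions $(c,0)$ and $(c,1)$ have exactly one point in common.
\end{enumerate}
The language of nets is $L^\sharp$. Points and lines are \emph{vertices}. The original sorts form the \emph{base}, and $\base(A)$ is the part of a set $A$ which lies in the base.
\end{defin}

Thus each colour identifies the set of points with the product of two sets of lines.

\begin{defin}
Suppose that every incident pair of vertices is given exactly one of its two possible directions as an arrow. If $u\to v$, call $u$ a \emph{parent} of $v$, and $v$ a \emph{child} of $u$. A \emph{root} is a vertex with no parents. The arrows form an \emph{orientation} iff the following hold.
\begin{enumerate}
\item There are no directed cycles.
\item Every line has at most one parent.
\item The parents of a point which is not a root are exactly its two lines of some colour.
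\item There are infinitely many root points, and infinitely many root lines in each direction.
\end{enumerate}
The set of \emph{ancestors} $\anc(v)$ consists of the vertices, including $v$, from which there is a directed path to $v$.

Let $L^+=L^\sharp\cup\{\to\}$. We denote by $T^+$ the $L^+$-theory of oriented nets over models of $T$, and by $T^\sharp$ its set of $L^\sharp$-consequences.
\end{defin}

Each $\anc(v)$ is countable. The two lines of a given colour through a point are either both parents or both children of that point. We use this throughout.

The axioms above are first-order, and they are consistent. Indeed, start with a model of $T$, infinitely many points, infinitely many lines in each direction, and no incidences. Alternate the following two steps $\omega$ times. First, for each point and each direction in which it has no line, add a new line as its child. Second, for each pair of lines of directions $(c,0)$, $(c,1)$ which do not meet, add a new point as a child of both.

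\subsection{Elementary maps}
\begin{defin}
A subset of an oriented net is \emph{closed} iff it contains the parents of its vertices and the colours of its lines. A \emph{partial isomorphism} is a sort-preserving bijection between closed subsets of models of $T^+$ which is $L$-elementary on the base, commutes with the colour maps, and sends the set of parents of each vertex onto the set of parents of its image.
\end{defin}

Unions of closed sets are closed. The least closed set $\cl(a)$ containing a finite tuple $a$ is enumerated by countably many partial $\emptyset$-definable functions of $a$.

\begin{pr}\label{pr:qe}
Every partial isomorphism is $L^+$-elementary.
\end{pr}
\begin{proof}
Partial isomorphisms preserve unnested atomic formulas, because two vertices are incident exactly when one is a parent of the other. We may assume that both models are $\lambda$-saturated, with $\lambda$ large. By back-and-forth, it suffices to extend a partial isomorphism $f\colon A\to B$, with $|A|<\lambda$, to $A\cup\cl(a)$, for a given element $a$.

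First extend $f$, as an $L$-elementary map, to $\base(\cl(a))$. So we may assume that $V=\cl(a)\setminus A$ consists of vertices. Let $F\subseteq V$ be finite, and let $F'$ consist of $F$ and of the parents of its elements which lie in $V$. By saturation, it is enough to find an injective extension $g$ of $f$ to $A\cup F'$ which respects sorts and colours, and sends the parents of each $u\in F$ onto those of $g(u)$.

List $F'$ so that parents come before their children. We define $g$ along this list, maintaining injectivity and the following condition.
\begin{itemize}
\item[($*$)] For each vertex $v$ in the domain, either $g(v)$ is a root, or the parents of $v$ are in the domain and are sent onto those of $g(v)$.
\end{itemize}
If $u$ is a root, or $u\notin F$, let $g(u)$ be a root of the required sort and colour which is not yet in the image. It exists by saturation. Now let $u\in F$ have parents.

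Suppose $u$ is a line of direction $(c,i)$, with parent $x$. Let $g(u)$ be the line through $g(x)$ of direction $(f(c),i)$. Since $x$ has no parent of colour $c$, by ($*$) the point $g(x)$ has none of colour $f(c)$. Hence $g(x)$ is the parent of $g(u)$.

Suppose $u$ is a point, with parents $\ell_0,\ell_1$. Let $g(u)$ be the common point of $g(\ell_0)$ and $g(\ell_1)$. If it were the parent of both lines then, by ($*$) and injectivity, $\ell_0$ and $\ell_1$ would have a common parent. This could only be $u$, which is their child. Hence $g(\ell_0),g(\ell_1)$ are the parents of $g(u)$.

In both cases $g$ remains injective. Indeed, if $g(v)=g(u)$, then by ($*$) the vertices $u$ and $v$ have the same parents and, if they are lines, the same direction. So $u=v$.
\end{proof}

\begin{co}\label{co:tame}
The theories $T^+$ and $T^\sharp$ are complete, and $T$ is fully embedded in both. If $T$ is stable, or NIP, then so are $T^+$ and $T^\sharp$.
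\end{co}
\begin{proof}
It suffices to deal with $T^+$. The empty map is a partial isomorphism, so $T^+$ is complete. If $A$ is closed, by Proposition~\ref{pr:qe} the type over $A$ of a tuple from the base is determined by its $L$-type over $\base(A)$. Full embeddedness follows by compactness.

Let $M$ be a model. The type of a finite tuple $a$ over $M$ is determined by the countable diagram of $\cl(a)$, the equalities between elements of $\cl(a)$ and of $M$, and the $L$-type of $\base(\cl(a))$ over $\base(M)$. If $T$ is stable and $|M|^{|T|}=|M|$, there are at most $|M|$ possibilities. So $T^+$ is stable.

Suppose $T$ is NIP. Let $(a_i)_{i<|T|^+}$ be an indiscernible sequence of finite tuples, and $b$ a finite tuple. With their canonical enumerations, the $\cl(a_i)$ form an indiscernible sequence. On a final segment of it, the equalities between coordinates of $\cl(a_i)$ and of $\cl(b)$ do not depend on $i$. By NIP, on a final segment neither does the $L$-type of $\base(\cl(a_i)\cl(b))$. For large $i,j$, the natural map $\cl(a_i)\cl(b)\to\cl(a_j)\cl(b)$ is therefore a partial isomorphism. Thus $\tp(a_ib)$ is eventually constant, and $T^+$ is NIP.
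\end{proof}

\subsection{Changing the orientation}
A net has many orientations, so $T^\sharp$ does not know which vertices are roots. We now see that the ancestry of a line restricts its ability to become a root.

\begin{defin}
The set $\anc(b)$ is \emph{thin} iff every line has at most one child in it and, for every point, all of its children in $\anc(b)$ have the same colour.
\end{defin}

\begin{lemma}\label{lemma:reverse}
Let $O$ and $O'$ be orientations of the same net, and let $b$ be a line which is a root of $O'$. Then every $O$-arrow inside $\anc_O(b)$ is reversed in $O'$. In particular $\anc_O(b)$ is thin, and $b$ is an $O'$-ancestor of each of its elements.
\end{lemma}
\begin{proof}
Let $u\to v$ be an $O$-arrow with $v\in\anc_O(b)$. We show that $u$ is not an $O'$-parent of $v$, by induction on the length of a directed $O$-path from $v$ to $b$. If $v=b$ this is the assumption. Otherwise, let $v\to w$ be the first arrow of the path. By induction, $w$ is an $O'$-parent of $v$.

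If $v$ is a line, then $w$ is its only $O'$-parent, and $u\ne w$. If $v$ is a point, then its $O'$-parents have the colour of $w$. But $u$ has a different colour, since in $O$ it is a parent of $v$ and $w$ is a child of $v$.

So the $O$-children of a vertex which lie in $\anc_O(b)$ are among its $O'$-parents. This gives thinness.
\end{proof}

The next lemma produces a new root among the ancestors of a line, without disturbing some given roots. Here it is essential that these all lie in $\Lambda_0$, so that no two of them are the parents of a point.

\begin{lemma}\label{lemma:surgery}
Let $A$ be an infinite closed subset of an $|A|^+$-saturated model $(N,O)$ of $T^+$. Let $a=(a_0,\ldots,a_{n-1})$ be a tuple of roots in $\Lambda_0$. Let $b$ be a line, different from all the $a_i$, such that $\anc(b)$ is thin and disjoint from $A$. Then $N$ has an orientation $O^*$ such that
\begin{enumerate}
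\item every vertex of $A\cup a$ has the same parents in $O^*$ as in $O$, and
\item some $O^*$-ancestor $d\notin A$ of $b$ is a root point of $O^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Until $O^*$ is defined, all notions refer to $O$.
\begin{claim}
There is a line $e\in\anc(b)$ such that $\anc(e)$ contains no $a_i$.
\end{claim}
\begin{proof}[Proof of Claim]
If $\anc(b)$ contains no $a_i$, take $e=b$. Otherwise, each $a_i\in\anc(b)$ has exactly one child $x_i$ in $\anc(b)$. Choose $i$ such that no $x_k$ is a proper ancestor of $x_i$, and let $e$ be the other parent of $x_i$. Then $e\in\Lambda_1$, so $e$ is not among the $a_k$. A directed path from some $a_k$ to $e$ would lie in $\anc(b)$, and so pass through $x_k$. This would make $x_k$ a proper ancestor of $x_i$.
\end{proof}

Let $e$ have direction $(c,j)$. By saturation, there is a root line $e'$ of direction $(c,1-j)$ outside $A\cup a\cup\anc(b)$. Let $d$ be the common point of $e$ and $e'$. Since $e'$ is a root, the parents of $d$ are $e$ and $e'$. In particular, $d\notin\anc(b)$.

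Each point $x\in\anc(e)$ has a child in $\anc(e)$. Let $c_x$ be the common colour of its children in $\anc(b)$. Both lines of colour $c_x$ through $x$ are children of $x$. Define
\[
E=\{d,e'\}\cup\anc(e)\cup\{\ell\mid \ell\text{ is a line of colour $c_x$ through some point }x\in\anc(e)\}.
\]
This set is countable and closed under parents. It is disjoint from $A\cup a$. Indeed, this holds for $\anc(e)\cup\{e'\}$, and every other element of $E$ has a parent outside $A$, so it is neither in $A$ nor a root.

Let us count children inside $E$.
\begin{itemize}
\item The point $d$ has none, as the parents of the lines of $E$ lie in $\anc(e)$.
\item The children in $E$ of a point $x\in\anc(e)$ are exactly its two lines of colour $c_x$.
\item The only child in $E$ of $e$, and of $e'$, is $d$.
\item The children in $E$ of any other line lie in $\anc(e)$, so there is at most one by thinness.
\end{itemize}
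Obtain $O^*$ by reversing all arrows between elements of $E$. Vertices outside $E$ keep their parents, while the new parents of a vertex of $E$ are its former children in $E$. By the list above, the conditions on parents hold. No arrow enters $E$ from outside, so there are no directed cycles. Only countably many roots are lost, and by saturation there were uncountably many of each kind. So $O^*$ is an orientation, it satisfies (1), and $d$ is a root.

Finally, $d\to e$ in $O^*$. Consider a directed $O$-path from $e$ to $b$. Its second vertex, if any, is a child of $e$ different from $d$, hence lies outside $E$. As $E$ is closed under $O$-parents, so do all later vertices. The path is therefore unchanged, and $d$ is an $O^*$-ancestor of $b$.
\end{proof}

\section{Domination between root lines}\label{sec:roots}
We now define $p^\sharp$ and prove Theorem~\ref{athm:embed}. The letters $p,q$ denote invariant $L$-types over $\base(\monster)$, with all variables of sort $\Col$.

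\begin{ass}\label{ass:oriented}
In this section, the monster model $\monster$ of $T^\sharp$ is equipped with an orientation which makes it a monster model of $T^+$. Invariance and domination always refer to $L^\sharp$.
\end{ass}

This is no loss of generality. Any monster model of $T^\sharp$ has an elementary extension of this kind, obtained from a special model of $T^+$. Over the extension, we construct the type associated with the canonical extension of $p$. By Lemma~\ref{lemma:inv} below, it is invariant over the same small set as $p$, so we may restrict it to the original model. Restriction is compatible with products and subtypes and, by Fact~\ref{fact:basic}, it does not create new dominations.

An \emph{oriented extension} of $\monster$ is an $L^+$-elementary extension. By Proposition~\ref{pr:qe}, if we replace its orientation by another one in which the vertices of $\monster$ have the same parents, we obtain again an oriented extension.

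\begin{defin}
A tuple $a$ of lines from $\Lambda_0$, in an oriented extension of $\monster$, is \emph{$p$-generic} iff its coordinates are pairwise distinct roots outside $\monster$, and the tuple $c$ of their colours realises $p$.
\end{defin}

Such tuples exist by compactness. The set $\monster\cup c\cup a$ is closed so, by Proposition~\ref{pr:qe}, all $p$-generic tuples have the same $L^+$-type over $\monster$. We denote by $p^\sharp$ its reduct to $L^\sharp$.

\begin{lemma}\label{lemma:inv}
Let $M$ be a small subset of the base. If $p$ is $M$-invariant, or $M$-definable, then so is $p^\sharp$. Moreover, $(p\otimes q)^\sharp=p^\sharp\otimes q^\sharp$.
\end{lemma}
\begin{proof}
Let $p$ be $M$-invariant, and let $\sigma$ be an $L^\sharp$-automorphism of $\monster$ fixing $M$. Let $a$ be $p$-generic in an oriented extension $(N,O)$, with colours $c$. Define $O'$ by declaring, for $u,v\in\monster$, that $u\to v$ in $O'$ iff $\sigma(u)\to\sigma(v)$ in $O$, and keeping all other arrows. Every arrow between $\monster$ and its complement points away from $\monster$, so $O'$ is an orientation of $N$. Since $\sigma$ fixes $p$, the map which is $\sigma$ on $\monster$ and the identity on $ca$ is a partial isomorphism from $(N,O')$ to $(N,O)$. These two structures have the same $L^\sharp$-reduct. So by Proposition~\ref{pr:qe} $\sigma$ fixes $p^\sharp$, which is therefore $M$-invariant.

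Suppose $p$ is $M$-definable. Consider the condition on finite tuples $(a,d)$ which says that $a$ consists of distinct roots in $\Lambda_0$ outside $\cl(d)$, whose colours realise the definable extension of $p$ to $M\base(\cl(d))$. It is type-definable over $M$ in $L^+$. It determines the type of $a$ over $Md$, and it holds if $a$ is $p$-generic and $d\in\monster$. So, for every $L^\sharp$-formula $\phi$, the set $\{d\mid\phi(x,d)\in p^\sharp\}$ and its complement are type-definable over $M$ in $L^+$. Both are unions of $L^\sharp$-types over $M$, and the restriction map between type spaces is closed. Hence both are type-definable, and so definable, over $M$ in $L^\sharp$.

For the product, let $\monster_1$ be an oriented extension satisfying Assumption~\ref{ass:oriented} and containing a $q$-generic tuple $b$. Let $p_1=p\mid\base(\monster_1)$, and let $a$ be $p_1$-generic over $\monster_1$. The type $p_1^\sharp$ is an $M$-invariant extension of $p^\sharp$, so it equals $p^\sharp\mid\monster_1$. Thus $(a,b)$ realises $p^\sharp\otimes q^\sharp$. It is also $(p\otimes q)$-generic.
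\end{proof}

A realisation of $q^\sharp$ need not consist of roots, since $q^\sharp$ does not mention the orientation. Nevertheless, we have the following.

\begin{lemma}\label{lemma:thin}
Let $b$ be a realisation of $q^\sharp$ in an oriented extension of $\monster$. Then every $\anc(b_j)$ is thin and disjoint from $\monster$.
\end{lemma}
\begin{proof}
Enlarge the extension $(N,O)$ so that it contains a $q$-generic tuple $b'$, and its $L^\sharp$-reduct is strongly $|\monster|^+$-homogeneous. Let $\tau$ be an $L^\sharp$-automorphism fixing $\monster$ pointwise and sending $b'$ to $b$, and let $O'$ be the image of $O$ under $\tau$. In $O'$, the set $\monster$ is closed and $b_j$ is a root outside $\monster$. By Lemma~\ref{lemma:reverse}, $\anc_O(b_j)$ is thin, and each of its elements has $b_j$ as an $O'$-ancestor. So none of them lies in $\monster$.
\end{proof}

\begin{thm}[Theorem~\ref{athm:embed}]\label{thm:embed}
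The theory $T$ is fully embedded in $T^\sharp$, which is stable or NIP whenever $T$ is. The map $p\mapsto p^\sharp$ preserves invariance and $\otimes$, and $p^\sharp\doms q^\sharp$ if and only if $q$ is a subtype of $p$.
\end{thm}
\begin{proof}
By Corollary~\ref{co:tame} and Lemma~\ref{lemma:inv}, only the last statement remains. If $q$ is a subtype of $p$, then $q^\sharp$ is a subtype of $p^\sharp$, and is dominated by it.

Conversely, let $r(x,y)$ witness $p^\sharp\doms q^\sharp$, and let $A\subseteq\monster$ be a small closed set containing the parameters of $r$. In a $|\monster|^+$-saturated oriented extension $(N,O)$, choose a $p$-generic tuple $a$, with colours $c$, and a tuple $b$ such that $(a,b)\models r$. Then $b\models q^\sharp$. We show that every $b_j$ is a coordinate of $a$. As the $b_j$ are pairwise distinct, passing to colours will show that $q$ is a subtype of $p$.

Suppose that some $b_j$ is not a coordinate of $a$. By Lemma~\ref{lemma:thin}, we may apply Lemma~\ref{lemma:surgery} to the closed set $\monster$, the tuple $a$, and the line $b_j$. We obtain an oriented extension $(N,O^*)$ of $\monster$ in which $a$ is still $p$-generic, and $b_j$ has a root point $d\notin\monster$ as an ancestor. From now on we work in $(N,O^*)$.

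Choose a root point $d'\in\monster\setminus A$. The map which fixes $Aca$ and sends $d$ to $d'$ is a partial isomorphism. By Proposition~\ref{pr:qe}, in an elementary extension of $(N,O^*)$ there is $b'$ such that $(a,d',b')$ and $(a,d,b)$ have the same $L^+$-type over $A$. Then $(a,b')\models p^\sharp\cup r$, so $b'\models q^\sharp$. But $d'\in\monster$ is an ancestor of $b'_j$, contradicting Lemma~\ref{lemma:thin}.
\end{proof}

\section{Nets over a linear order}\label{sec:order}
Let $\mathsf{DLOP}$ be the theory of a dense linear order without endpoints with a dense-codense predicate, on the single sort $\Col$. It is NIP and eliminates quantifiers. Our example is $T_1=\mathsf{DLOP}^\sharp$. To speak of its domination monoid we must check that this is well-defined, and we do so by using forking in a stable reduct.

\begin{notation}
Let $T_0$ be the reduct of $T_1$ obtained by forgetting the order and the predicate. It equals $T^\sharp$, for $T$ the theory of an infinite set. So $T_0$ is stable, and in it $\Col$ is a fully embedded pure set. In this section $\acl$, $\fork$ and $\equiv^0$ are computed in $T_0$, while $\tp$ and $\equiv$ are computed in $T_1$. No orientation is used.
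\end{notation}

\begin{lemma}\label{lemma:stable}
The following hold.
\begin{enumerate}
\item A set of colours disjoint from $\acl(A)$ is independent over $A$, and independent from $A$. Its $T_0$-type over $A$ is determined by its equality type.
\item If $M\subseteq A\cap B$ is a model and $A\fork_M B$, then every colour in $\acl(AB)$ lies in $\acl(A)$ or in $\acl(B)$.
\item A $T_0$-elementary bijection between algebraically closed sets which preserves the order and the predicate on colours is $T_1$-elementary.
\item If $p$ is an $M$-invariant type of $T_1$, with $M$ a model, and $a\models p\mid B$, then $a\fork_M B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A subset of $\Col^n$ which is $A$-definable in $T_0$ is definable in the pure set $\Col$ over a least finite set. This finite set is $A$-invariant, hence contained in $\acl(A)$. So every tuple of distinct colours outside $\acl(A)$ realises the restriction to $A$ of the $\emptyset$-definable type of distinct new colours.

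(2) Suppose that $a\in A$ and $b\in B$ are finite tuples, and that $\gamma\in\acl(Mab)$ is a colour outside $\acl(Ma)\cup\acl(Mb)$. Let $(b_i\gamma_i)_{i<\omega_1}$ be a Morley sequence in the strong $T_0$-type of $b\gamma$ over $Ma$, and let $B'=M\cup\{b_i\mid i<\omega_1\}$. The $\gamma_i$ are pairwise distinct, since $\gamma\notin\acl(Ma)$. The family consisting of $a$ and the $b_i$ is independent over $M$, so $a\fork_{Mb_i}B'$, and therefore $\gamma_i\notin\acl(B')$. By (1), the $\gamma_i$ are independent over $B'$. Each of them forks with $a$ over $B'$, contradicting local character in the countable stable theory $T_0$.

(3) We check that such maps have the back-and-forth property in a sufficiently saturated model. Let $f\colon A\to B$ be one, and let $a$ be an element. Extend $f$ injectively to the colours of $\acl(Aa)$, preserving the order and the predicate. By (1) the extension is $T_0$-elementary. It extends further to a $T_0$-elementary map on $\acl(Aa)$, whose domain contains no other colours.

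(4) Let $\monster_1\supseteq B$ be a larger monster model. The $T_0$-reduct of $p\mid\monster_1$ is definable. The canonical parameters of its definitions are fixed by every $T_1$-automorphism over $M$, so they lie in $M^{\mathrm{eq}}$.
\end{proof}

\begin{pr}\label{pr:wd}
In $T_1$, the monoid $\invtilde$ is well-defined.
\end{pr}
\begin{proof}
Let $r(y,z)$ witness $q_0(y)\doms q_1(z)$, and let $p(x)$ be invariant. We may assume that $r$ is a complete type over a small model $M$ over which $p,q_0,q_1$ are invariant. Take $(b,c)\models q_0\cup r$ and $a\models p\mid\monster bc$, and let $s(x,y,z)=\tp(abc/M)$. We prove that
\[
(p(x)\otimes q_0(y))\cup s(x,y,z)\vdash p(x)\otimes q_1(z),
\]
which gives $p\otimes q_0\doms p\otimes q_1$. Up to an automorphism over $\monster$, a realisation of the left-hand side has the form $(a,b,c')$. Then $c'\models q_1$, and we must show that $ac'\equiv_\monster ac$. Note that $a\fork_M\monster bc$ by Lemma~\ref{lemma:stable}(4), and so $a\fork_M bc'$ by the choice of $s$.

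\begin{claim}
$a\fork_\monster c'$.
\end{claim}
\begin{proof}[Proof of Claim]
Let $G$ be the set of colours in $\acl(Mbc')$. Then $G\cap\acl(Ma)\subseteq M$. By Lemma~\ref{lemma:stable}(2), every colour in $\acl(\monster ab)$ lies in $\acl(Ma)$ or in $\acl(\monster b)$. So $G\setminus\acl(\monster b)$ is disjoint from $\acl(\monster ab)$. By Lemma~\ref{lemma:stable}(1) and transitivity, $a\fork_M\monster bG$.

Choose a small model $M_1$, with $M\subseteq M_1\subseteq\monster$, such that $abc'\fork_{M_1}\monster$. Choose $a_1\in\monster$ with $a_1\equiv^0_{M_1}a$. Both $a$ and $a_1$ are independent from $bG$ over $M_1$. By stationarity, there is a $T_0$-automorphism $\tau$ fixing $M_1bG$ and sending $a$ to $a_1$. Let $c''=\tau(c')$.

The restriction of $\tau$ to $\acl(Mbc')$ fixes all colours in its domain, so it is $T_1$-elementary by Lemma~\ref{lemma:stable}(3). Hence $(b,c'')\models r$, and so $c''\models q_1$. By Lemma~\ref{lemma:stable}(4) we get $c''\fork_M\monster$, and in particular $c''\fork_{M_1}a_1$. Applying $\tau^{-1}$ gives $c'\fork_{M_1}a$. As $ac'\fork_{M_1}\monster$, the Claim follows.
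\end{proof}

Let $g$ be a $T_1$-automorphism over $\monster$ sending $c$ to $c'$. By the Claim and stationarity, the identity on $\acl(\monster a)$ and the restriction of $g$ to $\acl(\monster c)$ have a common extension to a $T_0$-elementary bijection $h\colon\acl(\monster ac)\to\acl(\monster ac')$.

By two applications of Lemma~\ref{lemma:stable}(2), every colour in the domain of $h$ lies in $\monster$, in $\acl(Ma)$, or in $\acl(Mc)$. Since $h$ agrees with the identity or with $g$ on each of these sets, it preserves the predicate. For the same reason it preserves the order, except possibly between a colour in $\acl(Ma)$ and one in $\acl(Mc)$. As $\Col$ is linearly ordered, these have the form $f_0(a)$ and $f_1(c)$, for functions $f_0,f_1$ which are $M$-definable in $T_1$. Their images are $f_0(a)$ and $f_1(c')$, which are in the same order because $ac\equiv_M ac'$. By Lemma~\ref{lemma:stable}(3), $h$ is $T_1$-elementary.
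\end{proof}

\begin{thm}[Theorem~\ref{athm:free}]\label{thm:free}
The theory $T_1$ is NIP, its language is finite, and its domination monoid is well-defined. It has $\emptyset$-definable $1$-types $s_0,s_1$ such that, for all words $v,w$,
\[
s_w\doms s_v\iff v\text{ is a subword of }w.
\]
So $w\mapsto\llbracket s_w\rrbracket$ embeds the free monoid on two generators, with the subword order, in $\invtilde$.
\end{thm}
\begin{proof}
The first sentence is by Corollary~\ref{co:tame} and Proposition~\ref{pr:wd}. For $i<2$, let $p_i$ be the $\mathsf{DLOP}$-type of an element which is larger than $\Col(\monster)$, and satisfies the predicate if and only if $i=1$. Set $s_i=p_i^\sharp$. By Lemma~\ref{lemma:inv}, these types are $\emptyset$-definable and $s_w=(p_w)^\sharp$.

The type $p_w$ says that $x_0>x_1>\ldots>x_{|w|-1}>\Col(\monster)$, and that the predicate spells out $w$ along this sequence. So $p_v$ is a subtype of $p_w$ if and only if $v$ is a subword of $w$. Now apply Theorem~\ref{thm:embed}.
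\end{proof}

The free monoid on two generators contains one on countably many generators. So no nontrivial monoid identity holds in $\invtilde$, as stated in Theorem~\ref{athm:free}.

\section{Further consequences}\label{sec:cons}
Any amount of instability in the base is enough to produce free monoids.

\begin{co}\label{co:unstable}
Every unstable theory $T$ is fully embedded in a theory, NIP if $T$ is, with invariant $1$-types $s_0,s_1$ such that $s_w\doms s_v$ if and only if $v$ is a subword of $w$.
\end{co}
\begin{proof}
Take a formula $\phi(x,y)$, and tuples $(a_i)_{i<\omega}$ in a product of sorts $X$, such that $\phi(a_i,a_j)$ holds if and only if $i<j$. Let $p$ be the limit of the $\tp(a_i/\monster)$ along a nonprincipal ultrafilter. It is invariant, and $p(x)\otimes p(y)\vdash\phi(x,y)\land\neg\phi(y,x)$. Add to $T$ the imaginary sort $\Col=X\times\{0,1\}$, and let $p_i$ be the copy of $p$ in $X\times\{i\}$. The formula $\phi$ detects the order of the factors of $p_w$. So $p_v$ is a subtype of $p_w$ exactly when $v$ is a subword of $w$, and Theorem~\ref{thm:embed} applies.
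\end{proof}

In a superstable theory, $\invtilde$ is a free commutative monoid, and each class has finitely many classes below it (see~\cite[Section~5]{prod}). The stable theory $T_0$ behaves very differently.

\begin{co}\label{co:stable}
In $T_0$ there is a $1$-type which dominates a family $(t_c)_{c\in\Col(\monster)}$ of pairwise nonorthogonal and pairwise $\doms$-incomparable $1$-types.
\end{co}
\begin{proof}
Let $t_c=\tp(c/\base(\monster))^\sharp$. These types are incomparable by Theorem~\ref{thm:embed}. For the rest we may work under Assumption~\ref{ass:oriented}. Let $x$ be a root point outside $\monster$ in an oriented extension. Reversing the arrows from $x$ to its two lines of colour $c$ gives an orientation in which these lines are roots. So the line through $x$ of direction $(c,0)$ realises $t_c$, and the $L^\sharp$-type of $x$ over $\monster$ dominates $t_c$.

It also follows that, for $c\ne c'$, the types $t_c$ and $t_{c'}$ have realisations which meet. Realisations of $t_c\otimes t_{c'}$ do not meet, since two root lines through a point are its parents and so have the same colour.
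\end{proof}

To pass to valued fields we use a transfer result of Jahnke and Simon.

\begin{fact}[{\cite[Section~2, final proposition and its proof]{js}}]\label{fact:js}
Let $D$ be a stably embedded definable set in an NIP structure $M$, and let $D'$ be an NIP relational expansion of the structure induced on $D$. Then the corresponding expansion of $M$ is NIP, and in it $D$ is stably embedded with induced structure $D'$.
\end{fact}

\begin{co}[Theorem~\ref{athm:vf}]\label{co:vf}
There is an NIP expansion of an algebraically closed valued field of equicharacteristic $0$, by relations on the residue field, whose theory has invariant types $s_0,s_1$ such that $s_w\doms s_v$ if and only if $v$ is a subword of $w$.
\end{co}
\begin{proof}
Let $k$ be an algebraically closed field of characteristic $0$, and $I\subseteq k$ a countably infinite algebraically independent set. In a model $(k',I')$ of the theory of $(k,I)$, extend $I'$ to a transcendence basis $I'\sqcup J'$. Every pair of permutations of $I'$ and $J'$ extends to an automorphism. If the permutations fix a part of the basis, the automorphism can be chosen to fix its algebraic closure. It follows that there are countably many types over each countable set, and that $I$ is a stably embedded pure set. In particular, $(k,I)$ is NIP.

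View a countable model of $T_1$ as a one-sorted relational structure, and copy it onto $I$. By Fact~\ref{fact:js}, the resulting expansion of $k$ is NIP. Now take an algebraically closed valued field with residue field $k$. It is NIP, and $k$ is a stably embedded pure field in it (see~\cite{hhm,simon}). A second application of Fact~\ref{fact:js} yields an NIP expansion in which the copy of $T_1$ is fully embedded. We conclude by Theorem~\ref{thm:free} and Fact~\ref{fact:emb}.
\end{proof}

Our argument needs the stable part of the net. Indeed $T^\sharp$ is never distal: if $p$ is a realised $1$-type, then $p^\sharp$ is not realised and commutes with itself. We do not settle the following.

\begin{question}
Is $p\otimes q\domeq q\otimes p$ for all invariant types $p,q$ in a distal theory? In a theory of finite dp-rank?
\end{question}

\end{document}
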